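\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Cov}{\mathcal{B}}
\newcommand{\Vac}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\im}{Im}

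\begin{document}

\title[Visibility in homogeneous spaces]{Visibility to infinity in homogeneous spaces and the entropy of geodesic lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benjamini, Jonasson, Schramm and Tykesson asked which homogeneous spaces have a range of intensities at which the vacant or the covered set of the Poisson Boolean model contains geodesic lines. We show that this happens for every invariant Riemannian metric on $G/H$ if and only if $G$ has exponential growth. No assumption on curvature is made.

For an individual metric, exponential growth is not necessary. A simply connected solvable Lie group of polynomial growth has a left-invariant metric with such lines if and only if its nilradical has codimension at least three. As a consequence, volume growth decides the question for contractible homogeneous spaces of dimension at most $8$, and in no higher dimension.
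\end{abstract}
\maketitle

\section{Introduction}

In 1918, P\'olya asked how far one can see in a forest \cite{Polya}. If the trees are planted at the points of a Poisson process in Euclidean space, then every line of sight ends at a tree, however sparse the forest is. Kahane found that the hyperbolic plane behaves differently: at low intensity there are exceptional directions in which one sees to infinity \cite{Kahane}. Lyons extended this to simply connected manifolds of negative curvature \cite{Lyons}.

Benjamini, Jonasson, Schramm and Tykesson \cite{BJST} determined when the hyperbolic plane contains entire lines which avoid the trees, or which stay inside them. They attributed the phenomenon to the exponential divergence of geodesics, and they posed the problem of determining the homogeneous spaces in which it occurs \cite[Section 1]{BJST}.

In this note we show that there are two mechanisms. The first is hyperbolic geometry, which is present in a quotient of every homogeneous space of exponential growth. The second is chaotic motion driven by the rotational part of the isometry group, and it can operate in a space which is bilipschitz to Euclidean space. For contractible spaces we determine exactly how much rotation it needs.

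\subsection{Transparent and opaque spaces}

A \emph{homogeneous space} is a connected Riemannian manifold $M$ with a transitive group of isometries. A \emph{line}, \emph{ray} or \emph{segment} is an isometric embedding of $\R$, of $[0,\infty)$ or of a compact interval. In particular, all our geodesics are globally minimizing.

Let $\Pi$ be a Poisson process on $M$ whose intensity is $\lambda$ times the volume. For $R>0$, the \emph{covered} and \emph{vacant} sets of the Boolean model are
\[
\Cov=\{x: d(x,\Pi)\le R\},\qquad \Vac=\{x: d(x,\Pi)\ge R\}.
\]
Call $M$ \emph{transparent} if for every $R>0$ the set $\Vac$ almost surely contains a line when $\lambda$ is small enough, and $\Cov$ almost surely contains a line when $\lambda$ is large enough. At the other extreme, call $M$ \emph{opaque} if for all $\lambda,R>0$, almost surely neither $\Vac$ nor $\Cov$ contains a ray.

\subsection{Main result}

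By a theorem of Guivarc'h and Jenkins \cite{Guivarch,Jenkins}, a connected Lie group has polynomial volume growth if all eigenvalues of all the operators $\ad X$ are purely imaginary, and it has exponential growth otherwise. A homogeneous space has the same type of growth as its isometry group.

\begin{theorem}\label{thm:main}
Let a connected Lie group $G$ act transitively on a manifold $M$ with compact stabilizers.
\begin{enumerate}
\item If $G$ has exponential growth, then every $G$-invariant Riemannian metric on $M$ is transparent.
\item Otherwise, some $G$-invariant Riemannian metric on $M$ is opaque.
\end{enumerate}
\end{theorem}

\noindent The first part applies for instance to $\mathrm{Sol}$, and to an arbitrary left-invariant metric on a noncompact semisimple group.

\subsection{Controlling the rotations}

In polynomial growth, the metrics other than the one in Theorem~\ref{thm:main}(2) remain to be considered. A contractible homogeneous space of polynomial growth is a simply connected solvable Lie group with a left-invariant metric (we recall why in Section~\ref{sec:boolean}). Such a group is a nilpotent group twisted by commuting rotations, and the number of independent rotations is the codimension of its nilradical.

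\begin{theorem}\label{thm:solvable}
Let $G$ be a simply connected solvable Lie group of polynomial growth, and let $k$ be the codimension of its nilradical.
\begin{enumerate}
\item If $k\le 2$, then every left-invariant Riemannian metric on $G$ is opaque.
\item If $k\ge 3$, then $G$ has both transparent and opaque left-invariant Riemannian metrics.
\end{enumerate}
\end{theorem}

\noindent In particular all simply connected nilpotent groups are opaque. We also obtain the first dimension in which growth fails to decide the question.

\begin{corollary}\label{cor:dimension}
A contractible homogeneous space of dimension at most $8$ is transparent if it has exponential growth, and opaque otherwise. For every $d\ge 9$ there is a transparent homogeneous space which is bilipschitz to Euclidean $\R^d$.
\end{corollary}

\subsection{Related work and discussion}

\subsubsection*{Visibility}

The closest earlier results are those of \cite{Kahane,Lyons,BJST}. They rely on negative curvature, or on a totally geodesic subspace which has it, as in $\HH^2\times\R$. In constant curvature they also give the critical intensity, which we do not attempt. Finer results in hyperbolic space are in \cite{TykessonCalka,BHT}, and visibility in homogeneous harmonic manifolds was recently studied in \cite{HashorvaThale}. To produce lines we use the second moment method, as in \cite{BJST}, in the form based on exponential intersection tails \cite{BPP}.

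\subsubsection*{Minimizing geodesics}

Theorem~\ref{thm:solvable} is at heart a statement on the entropy of the set of lines. For its first part we adapt Mather's crossing lemma and graph theorem \cite{Mather} to a setting where the configuration space is a leaf, possibly dense, of a linear foliation of a torus. We then need a foliated and measurable version of Young's theorem that flows on compact surfaces have zero entropy \cite{Young}; compare \cite{Leschinsky} for minimizing geodesics on the two-torus.

The example behind the second part combines three known ideas. The orbits of any vector field can be made minimizing \cite{Mane}. Trigonometric vector fields embed into the quadratic equations that govern geodesics on groups \cite{TdL}. Strongly kicked maps have orbits with prescribed itineraries \cite{AubryAbramovici}.

\subsubsection*{Other questions}

Our classification is by groups. When $k\ge3$ the answer depends on the metric, and we do not decide it for each metric separately.

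\begin{question}
For $k\ge 3$, is a generic left-invariant metric opaque?
\end{question}

\noindent We also do not have the analogue of Theorem~\ref{thm:solvable} for spaces which are not contractible.

\begin{question}
Which connected Lie groups of polynomial growth carry a transparent left-invariant metric? Does $\mathrm{SU}(2)\ltimes\CC^2$?
\end{question}

\subsubsection*{Organization}

Section~\ref{sec:scattered} gives a criterion for transparency that lifts from quotients. Section~\ref{sec:affine} constructs the quotients and proves Theorem~\ref{thm:main}(1). Section~\ref{sec:example} contains the nine-dimensional example. In Section~\ref{sec:entropy} we show that lines have zero entropy when $k\le2$, and in Section~\ref{sec:boolean} we deduce the remaining statements. The constants $c,C$ may change from line to line.

\section{Scattered lines and hyperbolic quotients}\label{sec:scattered}

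For two segments $\gamma,\tilde\gamma$ in a metric space and $D>0$, let $I_D(\gamma,\tilde\gamma)$ be the length of the part of $\gamma$ that lies within distance $D$ of $\tilde\gamma$.

\begin{definition}
A proper geodesic metric space has \emph{scattered lines} if there are a compact set $K$ and finitely supported probability measures $\mu_n$, $n\ge1$, on segments with the following properties. Every segment in the support of $\mu_n$ contains a point of $K$ at distance at least $n$ from both of its ends. For every $D>0$ there is a $c>0$ so that
\begin{equation}\label{eq:scattered}
\sup_n\iint e^{cI_D(\gamma,\tilde\gamma)}\,d\mu_n(\gamma)\,d\mu_n(\tilde\gamma)<\infty.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:criterion}
A homogeneous space with scattered lines is transparent.
\end{lemma}

\begin{proof}
Fix $R$, and divide $M$ into the Voronoi cells of a maximal $R/4$-separated set. Each cell has diameter at most $R/2$ and contains a ball of radius $R/8$. When treating $\Vac$, call a cell good if it contains no point of $\Pi$. When treating $\Cov$, call it good if it contains one. The cells are good independently, each with probability at least $p$, where $p\to1$ as $\lambda\to0$ in the first case and as $\lambda\to\infty$ in the second.

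Let $A_\gamma$ be the event that all cells within distance $R$ of $\gamma$ are good. On this event $\gamma$ lies in $\Vac$, respectively $\Cov$. A cell involved in both $A_\gamma$ and $A_{\tilde\gamma}$ is within $R$ of a point of $\gamma$ which is within $3R$ of $\tilde\gamma$. So with $D=3R+1$ there are at most $CI_D(\gamma,\tilde\gamma)$ such cells, where $C$ does not depend on $\lambda$. The variable $X_n=\int \mathbf 1_{A_\gamma}\Pr(A_\gamma)^{-1}d\mu_n(\gamma)$ therefore satisfies
\[
\E X_n=1,\qquad \E X_n^2\le\iint p^{-CI_D(\gamma,\tilde\gamma)}\,d\mu_n\,d\mu_n .
\]
For $p$ close to $1$ this is bounded in $n$. Hence $\inf_n\Pr(X_n>0)>0$, and with positive probability $X_n>0$ for infinitely many $n$. The sets $\Vac$ and $\Cov$ are closed, so on this event the Arzel\`a--Ascoli theorem gives a line in the set under consideration. As $M$ is not compact, its isometries act ergodically on $\Pi$, and so there is a line almost surely.
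\end{proof}

If a group $H$ acts properly by isometries on $M$, then the orbit space $H\backslash M$, with the distance between orbits as its metric, is a proper geodesic space. It need not be a manifold, nor homogeneous.

\begin{lemma}\label{lem:lift}
If $H\backslash M$ has scattered lines, then so does $M$.
\end{lemma}

\begin{proof}
The projection maps each closed ball onto the closed ball of the same radius. By lifting finer and finer subdivisions of a segment in $H\backslash M$ and passing to a limit, we get a $1$-Lipschitz lift through any given preimage of one of its points. The lift is again a segment, since the projection is $1$-Lipschitz. Lift each segment of $\mu_n$ through a fixed ball which projects onto a set containing $K$. Lifting does not increase $I_D$.
\end{proof}

\begin{lemma}\label{lem:hyperbolic}
A proper geodesic space $Y$ which is quasi-isometric to $\HH^m$, $m\ge2$, has scattered lines.
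\end{lemma}

\begin{proof}
The space $Y$ is Gromov hyperbolic, and there is a quasi-isometric embedding $f:\HH^2\to Y$. Put $N=\lceil e^n\rceil$, and consider the diameters of the disk $B(o,n)\subset\HH^2$ in the directions $\pi j/N$, $j\in\Z/N\Z$. Let $\gamma_j$ be a segment joining the images of the ends of the $j$-th diameter. By the Morse lemma it is within Hausdorff distance $C$ of the image of that diameter. In particular it passes within $C$ of $f(o)$, at distance at least $cn-C$ from its ends.

Suppose a point of $\gamma_j$ is within $D$ of $\gamma_l$. Then it is within $C$ of $f(x)$, for some $x$ on the $j$-th diameter which is within $C_D$ of the $l$-th diameter. If the two diameters meet at the angle $\theta\in(0,\pi/2]$, this forces $d(o,x)\le C_D+\log(1/\theta)$. In all cases $d(o,x)\le\log N$. Writing $|j-l|$ for the distance in $\Z/N\Z$, we get
\[
I_D(\gamma_j,\gamma_l)\le C_D\Bigl(1+\log\frac{N}{1+|j-l|}\Bigr).
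\]
So the uniform measures on $\{\gamma_j\}$ satisfy \eqref{eq:scattered} with $c=1/(2C_D)$, and it only remains to reindex them.
\end{proof}

\section{Affine quotients of solvable groups}\label{sec:affine}

The quotients we need come from one construction. Reductions of this kind to affine groups are well known, see for example \cite{CornulierTessera}. Let $G_0=\CC^3\rtimes\R^3$ be the group with multiplication
\[
(z,x)(z',x')=\bigl((z_j+e^{ix_j}z_j')_{j=1}^3,\;x+x'\bigr).
\]

\begin{lemma}\label{lem:quotients}
Let $S$ be a connected solvable Lie group.
\begin{enumerate}
\item If $S$ has exponential growth, then it has a quotient which acts properly and transitively by isometries on $\HH^2$ or $\HH^3$.
\item If $S$ is simply connected, has polynomial growth, and its nilradical has codimension at least $3$, then $G_0$ is a quotient of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\fs$ be the Lie algebra and $\fu\supset[\fs,\fs]$ its nilradical, which consists of the $X$ with $\ad X$ nilpotent. Call a linear map $\alpha:\fs\to\CC$ a \emph{weight} if there is a nonzero linear map $\beta:\fu\to\CC$ with
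\begin{equation}\label{eq:weight}
\beta([X,Y])=\alpha(X)\beta(Y),\qquad X\in\fs,\ Y\in\fu .
\end{equation}
The operators $\ad X$ commute on $\fu/[\fu,\fu]$, so their eigenvalues there are the values of the weights. The nonzero eigenvalues of $\ad X$ on $\fs$ are sums of these values. Hence the common kernel of the weights is $\fu$, and $S$ has polynomial growth exactly when all weights are purely imaginary.

Given a weight $\alpha\neq0$, choose $X_0$ with $\alpha(X_0)\ne0$ and extend $\beta$ to $\fs$ by $\beta(Y)=\beta([X_0,Y])/\alpha(X_0)$. The Jacobi identity gives
\[
\beta([X,Y])=\alpha(X)\beta(Y)-\alpha(Y)\beta(X),\qquad X,Y\in\fs .
\]
Thus $(\beta,\alpha)$ is a homomorphism from $\fs$ to the Lie algebra of the affine group of $\CC$.

For (1), take a weight which is not purely imaginary. If it is real, we may take $\beta$ real, and we put $F=\R$. Otherwise we put $F=\CC$. In both cases $\beta(\fu)=F$ by \eqref{eq:weight}. The universal cover of $S$ then maps onto $A=F\rtimes\exp\alpha(\fs)$. As $A$ has trivial center, the map descends to $S$. The group $\exp\alpha(\fs)$ is $\R_+$, a logarithmic spiral or $\CC^*$, so $A$ acts properly and transitively on the upper half-space $F\times\R_+$.

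For (2), take weights $i\theta_1,i\theta_2,i\theta_3$ with linearly independent real $\theta_j$, and corresponding $\beta_j$. They define a homomorphism to the Lie algebra of $G_0$, and $(\theta_j)$ maps $\fs$ onto $\R^3$. The image of $\fu$ is a real subspace of $\CC^3$ with nonzero projection to each coordinate. By \eqref{eq:weight} it is invariant under all imaginary diagonal matrices, so it is $\CC^3$. The homomorphism is therefore onto, and it integrates to $S$.
\end{proof}

The point in the next proof is that we may divide by a subgroup which is not normal in $G$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
We first find a closed cocompact subgroup $S\subset G$ which maps onto a connected solvable Lie group of exponential growth. If the radical of $G$ is cocompact, we take the radical. Otherwise $G$ maps onto a noncompact simple Lie group with trivial center, and we take the preimage of the solvable factor of an Iwasawa decomposition.

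By Lemma~\ref{lem:quotients} there is a closed normal subgroup $H$ of $S$ such that $S/H$ acts properly and transitively on $\HH^m$, with $m=2$ or $3$. For any invariant metric on $M$, the group $S/H$ also acts properly and cocompactly by isometries on $H\backslash M$. By the \v Svarc--Milnor lemma for locally compact groups \cite[Section 4.C]{CornulierHarpe}, $H\backslash M$ is quasi-isometric to $\HH^m$. Now apply Lemmas~\ref{lem:hyperbolic}, \ref{lem:lift} and \ref{lem:criterion}.
\end{proof}

\section{A transparent metric in dimension nine}\label{sec:example}

The forms $dx_j$ and $\omega_j=e^{-ix_j}dz_j$ on $G_0$ are left-invariant. So the Euclidean metric on $\CC^3\times\R^3$ is left-invariant, and every other left-invariant metric is bilipschitz to it. Fix
\[
J=11,\qquad B\in\tfrac\pi4+2\pi\N,\qquad a=J\sqrt{B/(2\pi)},\qquad b=J/\pi,
\]
and give $G_0$ the left-invariant metric
\begin{equation}\label{eq:metric}
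\sum_{j=1}^3|dz_j|^2+dx_3^2+(dx_1+a\im\omega_2)^2+(dx_2+b\im\omega_1-B\im\omega_3)^2 .
\end{equation}
Consider a curve with $z_1=z_2=z_3=x_3=t$ and
\begin{equation}\label{eq:ode}
\dot x_1=a\sin x_2,\qquad \dot x_2=b\sin x_1-B\sin t .
\end{equation}
The last two terms of \eqref{eq:metric} vanish along it, so it has speed $2$. The $1$-Lipschitz map $(z,x)\mapsto(z,x_3)$ sends it to a Euclidean line of speed $2$. Hence, once parametrized by length, \emph{every solution of \eqref{eq:ode} is a line}. We show that these lines can follow any walk in $\Z^2$. Put $t_n=(n+\frac12)\pi$.

\begin{lemma}\label{lem:itinerary}
If $B$ is large enough, there is a $C$ so that for every sequence $(m_n)_{n\in\Z}$ in $\Z^2$ with $\|m_{n+1}-m_n\|_\infty\le1$, some solution of \eqref{eq:ode} satisfies
\[
|(x_1,x_2)(t)-2\pi m_n|\le C\qquad\text{for all } n \text{ and all } t\in[t_n,t_{n+1}].
\]
\end{lemma}

\begin{proof}
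In terms of $\xi=x_1$ and $\eta=x_2-B\cos t$, the equations read
\[
\dot\xi=a\sin(\eta+B\cos t),\qquad\dot\eta=b\sin\xi .
\]
Work on $[t_n,t_{n+1}]$, with midpoint $t_*$, and set $u(t)=a\int_{t_n}^te^{iB\cos s}ds$. This function depends on $n$ only through a translation and the parity of $n$. By van der Corput's lemma it is bounded uniformly in $B$. By stationary phase, and because $e^{\pm i(B-\pi/4)}=1$, it converges to $u_\infty(t)=J\mathbf 1_{t>t_*}$ as $B\to\infty$, for each $t\ne t_*$. Integrating by parts in $\xi(t)-\xi(t_n)=\im\int_{t_n}^t e^{i\eta}du$, and using $|\dot\eta|\le b$, we get
\[
\bigl|\xi(t)-\xi(t_n)-J\sin\eta(t_*)\mathbf 1_{t>t_*}\bigr|\le|u(t)-u_\infty(t)|+b\|u-u_\infty\|_{L^1}.
\]
The right side tends to zero at $t_{n+1}$ and in $L^1$. Hence, uniformly over all solutions,
\begin{align*}
\eta(t_*)&=\eta(t_n)+\tfrac J2\sin\xi(t_n)+o(1),\\
\xi(t_{n+1})&=\xi(t_n)+J\sin\eta(t_*)+o(1),\\
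\eta(t_{n+1})&=\eta(t_*)+\tfrac J2\sin\xi(t_{n+1})+o(1).
\end{align*}
Use the coordinates $X_n=\xi(t_n)$ and $Y_n=\eta(t_n)-\frac J2\sin\xi(t_n)$. For large $B$, the evolution from $t_n$ to $t_{n+1}$ is then given by
\begin{equation}\label{eq:map}
\begin{aligned}
Y_{n+1}&=Y_n+J\sin X_n+e_n(X_n,Y_n),\\
X_{n+1}&=X_n+J\sin Y_{n+1}+e_n'(X_n,Y_n),
\end{aligned}
\end{equation}
with continuous functions $e_n,e'_n$ bounded by $1$.

Write $m_n=(m_n^1,m_n^2)$. On the compact convex set $\prod_{n\in\Z}(2\pi m_n+[-\frac\pi2,\frac\pi2]^2)$, consider the map $(X,Y)\mapsto(\hat X,\hat Y)$ given by
\begin{align*}
\hat X_n&=2\pi m^1_n+\arcsin\frac{Y_{n+1}-Y_n-e_n(X_n,Y_n)}J,\\
\hat Y_{n+1}&=2\pi m^2_{n+1}+\arcsin\frac{X_{n+1}-X_n-e'_n(X_n,Y_n)}J .
\end{align*}
The numerators are at most $3\pi+1<J$ in absolute value, so this is a continuous map of the set to itself. By the Schauder--Tychonoff theorem it has a fixed point. A fixed point satisfies \eqref{eq:map} for all $n$, and so comes from a solution of \eqref{eq:ode}. The bound between the times $t_n$ follows since the right side of \eqref{eq:ode} is bounded.
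\end{proof}

\begin{proposition}\label{prop:example}
For large $B$, the metric \eqref{eq:metric} has scattered lines.
\end{proposition}

\begin{proof}
We use two results of Benjamini, Pemantle and Peres \cite[Theorem 1.1 and Lemma 3.1]{BPP}. First, for each $\alpha<1$ there is a process $(S_n)_{n\ge0}$ on $\Z$ with $S_0=0$ and steps $\pm1$ such that
\[
\Pr(S_{n+j}=x\mid S_0,\dots,S_n)\le Cj^{-\alpha}\qquad\text{for all } n\ge0,\ j\ge1,\ x\in\Z .
\]
Second, if a process with countably many states satisfies such a bound with a right side summable in $j$, then the number of times at which it agrees with a deterministic sequence has an exponential tail, uniformly in that sequence.

Let $(m_n)_{n\ge0}$ be a pair of independent copies of $S$ with $\alpha=3/4$, and let $(m_{-n})_{n\ge0}$ be another such pair, independent of the first. The second result applies to both. For each possible value of $(m_n)_{|n|\le N}$, extend it by constants, choose one line as in Lemma~\ref{lem:itinerary}, and restrict it to $[t_{-N},t_N]$. Let $\mu_N$ be the law of this segment. At time $t_0$ the segment lies in a fixed compact set.

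Let $\gamma,\tilde\gamma$ come from independent sequences $m,\tilde m$. The metric is bilipschitz to the Euclidean one, and $t$ is one of the coordinates, so
\[
I_D(\gamma,\tilde\gamma)\le2\pi\,\#\{n:|m_n-\tilde m_n|\le C_D\}.
\]
Given $\tilde m$, this is a sum of boundedly many variables with uniform exponential tails, one for each value of $m_n-\tilde m_n$ and each sign of $n$. This proves \eqref{eq:scattered}.
\end{proof}

\section{The entropy of lines}\label{sec:entropy}

In this section $G$ is a simply connected solvable Lie group of polynomial growth, with Lie algebra $\fg$ and a left-invariant metric, and $k$ is the codimension of its nilradical. We write $|g|=d(e,g)$. Let $\Omega$ be the set of lines with $\gamma(0)=e$. Through $\gamma\mapsto\dot\gamma(0)$ it is a compact subset of the unit sphere of $\fg$. It carries the flow
\[
(\varphi_s\gamma)(t)=\gamma(s)^{-1}\gamma(s+t).
\]

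\begin{proposition}\label{prop:entropy}
If $k\le2$, then $\varphi$ has zero topological entropy on $\Omega$.
\end{proposition}

We use the \emph{nilshadow} of $G$, see \cite[Section 3]{Breuillard}. There are a simply connected nilpotent Lie group $N$, a compact torus $T$ of automorphisms of $N$, and an embedding of $G$ in $N\rtimes T$, such that $G$ acts simply transitively on $N$. The projection $\tau:G\to T$ has dense image and is trivial on the nilradical. Thus $E=d\tau(\fg)$ is a subspace of dimension at most $k$ of the Lie algebra $\ft$ of $T$.

We identify $G$ with $N$ by the orbit map of the identity. A left-invariant metric on $N$ which is $T$-invariant is also left-invariant for $G$, and so it is bilipschitz to our metric. Give the vector space $V=N/[N,N]$ a $T$-invariant inner product. The projection $\psi:G\to V$ is Lipschitz and satisfies
\begin{equation}\label{eq:cocycle}
\psi(gh)=\psi(g)+\tau(g)\psi(h).
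\end{equation}

\subsection{A lower bound for stationary paths}

We begin with a consequence of the convergence of $N$ to its graded group, as in \cite{Pansu}.

\begin{lemma}\label{lem:tracking}
Let $n\to\infty$ along a sequence, and let $\sigma_n,\tilde\sigma_n:[0,1]\to G$ be $O(n)$-Lipschitz paths starting at $e$. If $\psi(\sigma_n(t))/n$ and $\psi(\tilde\sigma_n(t))/n$ both converge uniformly to $tw$, where $w\in V$, then $d(\sigma_n(1),\tilde\sigma_n(1))=o(n)$.
\end{lemma}

\begin{proof}
We may work with the group law and metric of $N$. Write its Lie algebra as $\bigoplus_j\fm_j$, where $\bigoplus_{i\ge j}\fm_i$ is the $j$-th term of the lower central series, and identify $\fm_1$ with $V$. Let $\delta_n$ multiply $\fm_j$ by $n^{-j}$. The brackets $[X,Y]_n=\delta_n[\delta_n^{-1}X,\delta_n^{-1}Y]$ converge as $n\to\infty$. With $\Psi(x)=x/(1-e^{-x})$, the path $\zeta_n=\delta_n\log\sigma_n$ solves
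\[
\dot\zeta_n=\Psi(\ad_n\zeta_n)u_n,\qquad u_n=\delta_n(\sigma_n^{-1}\dot\sigma_n).
\]
The $\fm_1$-component of $u_n$ is the derivative of $\psi(\sigma_n)/n$, and the other components are $O(1/n)$. So $u_n$ is bounded and converges weakly to the constant $w$. The $\fm_j$-component of the right side involves only the components of $\zeta_n$ below $j$, and by induction the $\zeta_n$ are uniformly Lipschitz. Every limit point solves $\dot\zeta=\Psi(\ad_\infty\zeta)w$ with $\zeta(0)=0$, so $\zeta_n(1)\to w$. The same holds for $\tilde\sigma_n$. By the Campbell--Hausdorff formula, $\delta_n\log(\sigma_n(1)^{-1}\tilde\sigma_n(1))\to0$. The claim now follows from Guivarc'h's estimate $|\exp\sum_j X_j|\le C+C\sum_j|X_j|^{1/j}$ for $X_j\in\fm_j$ \cite{Guivarch}.
\end{proof}

Extend the flow to $\Omega\times T$ by $\varphi_t(\gamma,a)=(\varphi_t\gamma,a\tau(\gamma(t)))$, and fix an ergodic invariant probability measure $\nu$ on this space. By the variational principle, and since $\Omega$ is a factor of $\Omega\times T$, Proposition~\ref{prop:entropy} follows once we show that $\nu$ has zero entropy. By \eqref{eq:cocycle}, $a\psi(\gamma(t))$ is an additive cocycle over the flow. So there is a $w\in V$ with
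\begin{equation}\label{eq:drift}
\int a\psi(\gamma(t))\,d\nu=tw\quad\text{for all } t\in\R,\qquad
\lim_{t\to\infty}\frac{a\psi(\gamma(t))}t=w\quad\nu\text{-a.s.}
\end{equation}
No stationary path achieves this drift more cheaply than the lines do.

\begin{lemma}\label{lem:stationary}
Let $(g_j,b_j)_{j\ge0}$ be a stationary sequence in $G\times T$ such that $|g_j|$ is bounded, $b_{j+1}=b_j\tau(g_j)$, and $\E\,b_0\psi(g_0)=2w$. Then $\E|g_0|\ge2$.
\end{lemma}

\begin{proof}
Fix a point $(\gamma,a)$ at which the limit in \eqref{eq:drift} holds, and let $\varepsilon\in(0,1)$. As $\tau(G)$ is dense, there is a $C_\varepsilon$ so that every element of $T$ is within $\varepsilon$, in the operator norm on $V$, of some $\tau(r)$ with $|r|\le C_\varepsilon$. Take an integer $m\ge C_\varepsilon/\varepsilon$ and put $h=g_0\cdots g_{m-1}$. Then $\E\,b_0\psi(h)=2mw$ and $\E|h|\le m\E|g_0|$.

Let $(h_i,b^i)$ be independent copies of $(h,b_0)$. Define $p_0=e$ and $p_i=p_{i-1}r_ih_i$, where $|r_i|\le C_\varepsilon$ and $r_i$ is chosen so that $a\tau(p_{i-1}r_i)$ is within $\varepsilon$ of $b^i$. By \eqref{eq:cocycle} and the law of large numbers, almost surely as $i\to\infty$,
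\[
|a\psi(p_i)-2miw|\le C\varepsilon mi+o(i),\qquad |p_i|\le mi(\E|g_0|+\varepsilon)+o(i).
\]
Also $d(p_{i-1},p_i)\le Cm$. Here $C$ does not depend on $\varepsilon$. Now let $\varepsilon\to0$, choose $i=i(\varepsilon)$ large enough, and put $n=2mi$. Lemma~\ref{lem:tracking}, with $a^{-1}w$ in place of $w$, applies to the polygon through $p_0,\dots,p_i$ and to $t\mapsto\gamma(nt)$. Hence
\[
n=|\gamma(n)|\le|p_i|+o(n)\le\tfrac n2\E|g_0|+o(n). \qedhere
\]
\end{proof}

\subsection{The graph property}

The next statement is Mather's crossing lemma \cite{Mather} in our setting.

\begin{lemma}\label{lem:crossing}
There is a $C_0$ so that if $\gamma,\tilde\gamma\in\Omega$ have initial velocities $v,\tilde v$, and $r\in G$ satisfies $|v-\tilde v|>C_0|r|$, then
\[
d(\gamma(-1),r\tilde\gamma(1))+d(r\tilde\gamma(-1),\gamma(1))<4 .
\]
\end{lemma}

\begin{proof}
For large $C_0$ we have $r=\exp\xi$ with $|\xi|\le2|r|$. By the first variation formula, $d(\gamma(\mp1),\exp\zeta)\le1\pm\langle v,\zeta\rangle+C|\zeta|^2$ for small $\zeta\in\fg$, uniformly in $\gamma$. Join the first pair of points through $\exp\zeta$ and the second pair through $\exp(-\zeta)$. The terms linear in $\xi$ cancel, and the total length is at most
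\[
4+2\langle v-\tilde v,\zeta\rangle+C(|\zeta|^2+|\xi|^2).
\]
With $\zeta=-c(v-\tilde v)$ and $c$ small, this is at most $4-c|v-\tilde v|^2+C|r|^2$.
\end{proof}

\begin{lemma}\label{lem:graph}
There are $C_1,\rho>0$ and an invariant Borel set $Z\subset\Omega\times T$ of full measure with the following property. If $(\gamma,a)$ and $(\tilde\gamma,a\exp x)$ belong to $Z$, with $x\in E$ and $|x|<\rho$, then the initial velocities satisfy $|v-\tilde v|\le C_1|x|$. In particular, $a$ determines $\gamma$ on $Z$.
\end{lemma}

\begin{proof}
Choose a linear map $X:E\to\fg$ with $d\tau\circ X=\mathrm{id}$, and put $C_1=C_0(1+\|X\|)$. Let $U$ be a small open box in $T$, with coordinates $(x,y)\in E\oplus E^\perp=\ft$.

We define a random move from $z=(\gamma,a)$ to $\tilde z=(\tilde\gamma,\tilde a)$. If $a\in U$, sample $\tilde z$ from $\nu$ conditioned on $\tilde a\in U$ and $\tilde y=y$. Accept the sample if $|v-\tilde v|>C_1|x-\tilde x|$, and in that case put $r=\exp X(\tilde x-x)$. If the sample is rejected, or if $a\notin U$, put $\tilde z=z$ and $r=e$. We always have $\tilde a=a\tau(r)$. When $z$ has law $\nu$, the triples $(z,\tilde z,r)$ and $(\tilde z,z,r^{-1})$ have the same law.

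Hence $z_{j+1}=\varphi_2\tilde z_j$ defines a Markov chain with stationary law $\nu$. Put
\[
g_j=\gamma_j(-1)^{-1}r_j\tilde\gamma_j(1),\qquad b_j=a_j\tau(\gamma_j(-1)).
\]
Then $b_{j+1}=\tilde a_j\tau(\tilde\gamma_j(1))=b_j\tau(g_j)$, and by \eqref{eq:cocycle},
\[
b_0\psi(g_0)=-a\psi(\gamma(-1))+a\psi(r)+\tilde a\psi(\tilde\gamma(1)).
\]
The first and last terms have mean $w$. The middle term has mean zero by symmetry, since $\tilde a\psi(r^{-1})=-a\psi(r)$. So Lemma~\ref{lem:stationary} and the same symmetry give
\[
4\le2\E|g_0|=\E\bigl[d(\gamma(-1),r\tilde\gamma(1))+d(r\tilde\gamma(-1),\gamma(1))\bigr].
\]
The expression in brackets equals $4$ when no sample is accepted, and is less than $4$ otherwise by Lemma~\ref{lem:crossing}. Thus almost surely no sample is accepted.

It follows that for almost every $y$, the inequality $|v-\tilde v|\le C_1|x-\tilde x|$ holds for all pairs in the support of the conditional measure. Covering $T$ by finitely many boxes, we obtain a $\rho>0$ and a Borel set $Z_0$ of full measure with the required property. By continuity, the property passes to the invariant set $Z=\{z:\varphi_tz\in Z_0\text{ for almost all }t\}$.
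\end{proof}

\subsection{Flows along planes}

By Lemma~\ref{lem:graph}, the flow on $Z$ can be drawn in $T$. There it moves along the cosets of $\exp E$ with velocity $F(z)=d\tau(\dot\gamma(0))\in E$. The velocity is Lipschitz along each coset, but it may be merely measurable across them. We have not yet used that $k\le2$.

\begin{proof}[Proof of Proposition~\ref{prop:entropy}]
If $F=0$ almost everywhere, then $a$ is constant along almost every orbit, and by Lemma~\ref{lem:graph} the flow is trivial. Suppose this is not the case. If $\dim E=1$, we add to $T$ a circle factor in which $a$ does not move, and we add its direction to $E$. So we may assume that $\dim E=2$.

\emph{Step 1: a cross-section.} Choose linear coordinates $(u,s)$ on $E$ and $y\in\R^q$ on $E^\perp$, a point of $T$ as their origin, and $c>0$, so that for every $\ell>0$ the set
\[
\{z\in Z: F_u(z)>2c,\ |u|,|s|,|y|<\ell\}
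\]
has positive measure. Here $F_u$ is the $u$-component of $F$. Fix a small $\ell$, take a compact subset of positive measure, and let $Y$ be the set of its $y$-coordinates. By Lemma~\ref{lem:graph}, $F_u>c$ at all points of $Z$ with $|u|,|s|\le3\ell$ and $y\in Y$. Every orbit through the compact subset crosses a rational level of $u$ nearby. So for some $u_0\in(-\ell,\ell)$, the set
\[
\Sigma=\{z\in Z:u=u_0,\ |s|\le\ell,\ y\in Y\}
\]
is met by a set of orbits of positive measure, and hence by almost every orbit infinitely often. The time between visits is bounded below. The flow is therefore the special flow over the return map $S$ of $\Sigma$, which preserves a probability measure with integrable return time. By Abramov's formula it suffices to show that $h(S)=0$; see \cite{CFS} for these facts.

Write $T=\ft/\Lambda$. The orbit of $z\in\Sigma$, lifted to $\ft$ from $(u_0,s(z),y(z))$, is at the point $(u_0,s(Sz),y(Sz))+\kappa(z)$ at its first return, for some $\kappa(z)\in\Lambda$. The variable $\kappa$ has a finite mean, and so it has finite entropy. Since the lift moves parallel to $E$,
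\begin{equation}\label{eq:transversal}
y(Sz)=y(z)-\kappa^\perp(z),
\end{equation}
where $\kappa^\perp$ is the component in $E^\perp$.

For dyadic $\varepsilon>0$ let $P=(\kappa,\lfloor s/\varepsilon\rfloor)$ and $Q=\lfloor y/\varepsilon\rfloor$. Write $P_j=P\circ S^j$ and $P_i^j=(P_i,\dots,P_j)$. As $(s,y)$ is injective on $\Sigma$, the entropy $h(S)$ is the limit as $\varepsilon\to0$ of the entropy rate of $(P,Q)$. By \eqref{eq:transversal}, given $P_0^{n-1}$ the word $Q_0^{n-1}$ takes at most $(C_\varepsilon n)^q$ values. So it suffices to show that the entropy rate $h$ of $P$ vanishes. We do this by bounding $H(P_0^{n-1}\mid y)$ from both sides.

\emph{Step 2: conditioning on the plane loses no entropy.} Let $W$ be uniform on $[0,1]^q$ and independent of $z$. For $\delta\in[0,1]$ put $y^\delta=y+\delta W$ and
\[
e_j(\delta)=H(P_0\mid P_{-j}^{-1},y^\delta).
\]
By \eqref{eq:transversal}, given $P_0^{j-1}$ the variables $y+\delta W$ and $y\circ S^j+\delta W$ determine each other. The chain rule and stationarity thus give
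\begin{equation}\label{eq:chain}
H(P_0^{n-1}\mid y^\delta)=\sum_{j<n}e_j(\delta).
\end{equation}
For $\delta>0$, the mutual information of $z$ and $y^\delta$ is at most $q\log(C/\delta)$. So the left side is at least $nh-q\log(C/\delta)$. As $e_j(\delta)$ is nonincreasing in $j$, we get $e_j(\delta)\ge h$ for all $j$.

Now let $\mathcal Q$ be a finite partition of $\R^q$ whose boundaries are null for the law of $y$. As $\delta\to0$, we have $\mathcal Q(y^\delta)=\mathcal Q(y)$ with probability tending to one. Hence
\[
h\le e_j(\delta)\le H(P_0\mid P_{-j}^{-1},\mathcal Q(y^\delta))\le H(P_0\mid P_{-j}^{-1},\mathcal Q(y))+o(1).
\]
Refining $\mathcal Q$ gives $e_j(0)\ge h$, and by \eqref{eq:chain},
\begin{equation}\label{eq:lower}
H(P_0^{n-1}\mid y)\ge nh .
\end{equation}

\emph{Step 3: counting in one plane.} Fix $y$. The preimage in $\ft$ of $\{u=u_0,\ |s|\le\ell,\ y\in Y\}$ meets the plane $y+E$ in uniformly separated parallel closed intervals, which we call slits. The lifted orbits of $Z$ in this plane cross the slits from left to right. By Lemma~\ref{lem:graph}, two of them that meet coincide up to a shift of time. An orbit from $\Sigma$ of duration at most $L$ can only reach a fixed family of $O(L^2)$ slits.

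Consider all the orbit arcs which run from a slit of this family to the next slit they meet, when the latter is also in the family. They are simple and have disjoint interiors. Let $f$ send the start of each arc to its end. Cutting the sphere $(y+E)\cup\{\infty\}$ along the family gives a planar surface with $O(L^2)$ boundary circles, on each of which we mark the two tips of the slit. The arcs are essential in this marked surface, as each joins a right side to a left side. By Euler's formula, disjoint essential arcs fall into $O(L^2)$ isotopy classes. Two disjoint isotopic arcs bound a rectangle, and an arc that starts or ends between them is trapped in it. Therefore $f$ is monotone on each class, the sets of starting points of different classes have disjoint convex hulls, and the same is true of their sets of endpoints.

Subdivide the classes according to $\lfloor s/\varepsilon\rfloor$, obtaining $K\le C_\varepsilon L^2$ pieces. For a word of $j$ pieces, consider the set of points $f^{j-1}(x)$, where $x$ ranges over the points having that word as itinerary. By induction on $j$, these sets have disjoint convex hulls for different words: both applying $f$ and intersecting with the pieces preserve this property. Intersecting with the pieces increases the number of nonempty sets by at most $K$. So there are at most $nK$ itineraries of length $n$, and the itinerary determines $P_0^{n-1}$.

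Finally let $L$ be the time of the $n$-th return, rounded up to an integer. Then $\E L=O(n)$, so $H(L)=O(\log n)$ and
\[
H(P_0^{n-1}\mid y)\le H(L)+\E\log(C_\varepsilon nL^2)=O(\log n).
\]
Comparing with \eqref{eq:lower}, we conclude that $h=0$.
\end{proof}

\section{Application to the Boolean model}\label{sec:boolean}

It remains to turn zero entropy into a union bound. We allow a bounded additive error in distances, which is needed for Theorem~\ref{thm:main}(2).

\begin{proposition}\label{prop:opaque}
Let $G$ be as in Section~\ref{sec:entropy}, with $k\le2$. Suppose that a homogeneous space $M$ has a map $p:M\to G$ such that for some $A\ge0$ and all $x,x'\in M$,
\[
d(x,x')-A\le d(p(x),p(x'))\le d(x,x').
\]
Then $M$ is opaque.
\end{proposition}

\begin{proof}
Let $\Omega_A$ be the space of $1$-Lipschitz paths $\gamma:[0,\infty)\to G$ with $\gamma(0)=e$ and $d(\gamma(s),\gamma(t))\ge|s-t|-A$. It is compact under locally uniform convergence, and $\varphi_1$ acts on it. The defect $\Delta_m(\gamma)=m-|\gamma(m)|\ge0$ satisfies $\sum_{j\ge0}\Delta_m\circ\varphi_{jm}\le A$. So every invariant probability measure is carried by rays. On rays, $\varphi_1$ is the restriction of a homeomorphism of the unit sphere of $\fg$, namely the time-one map of the geodesic flow. By invariance the measure is therefore carried by rays that extend to lines. Proposition~\ref{prop:entropy} and the variational principle now show that $\Omega_A$ has zero topological entropy.

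Fix a unit ball in $M$ and a large integer $L$, and let $n$ be a multiple of $L$. We sort the rays $\sigma$ starting in this ball into classes, according to $\gamma=p\circ\sigma$. By zero entropy, $e^{o(n)}$ classes suffice to ensure that within a class the blocks
\[
\gamma(jL)^{-1}\gamma(jL+t),\qquad 0\le t\le L,\quad 0\le j<n/L,
\]
differ by at most $1$.

Since $G\subset N\rtimes T$, the norm of $\Ad g$ is bounded by a polynomial in $|g|$. So there is an $\varepsilon\ge L^{-C}$ such that right multiplication by any $g$ with $|g|\le L$ is $(2\varepsilon)^{-1}$-Lipschitz. Fix a maximal $\varepsilon$-separated set in $G$, and refine the classes by recording the point of this set nearest to each $\gamma(jL)$. By polynomial growth, there are at most $L^{C}$ choices for each of these points given the previous one. The number of classes is now at most
\begin{equation}\label{eq:count}
\exp\Bigl(\frac{C\log L}{L}\,n+o(n)\Bigr),
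\end{equation}
with $C$ independent of $L$. Two rays of the same class have projections within distance $2$ at all times $t\le n$. Hence the rays themselves are within $D=A+2$.

Choose a ray $\sigma$ from a class. If some ray of this class lies in $\Vac$, then $\Vac$ meets the closed ball of radius $D$ around $\sigma(t)$ for every $t\le n$. For fixed $t$ this event has probability at most $1-c$, where $c>0$ depends only on $M,\lambda,R,D$, and it is determined by the points of $\Pi$ within $D+R$ of $\sigma(t)$. As $\sigma$ is minimizing, these events are independent when $t$ runs through the multiples of $2(D+R)+1$. So the probability that the class has a ray in $\Vac$ is at most $e^{-c'n}$, with $c'>0$ independent of $L$. The same argument applies to $\Cov$.

Take $L$ so large that $C\log L/L<c'$. By \eqref{eq:count} and a union bound, letting $n\to\infty$, almost surely no ray from the unit ball lies in $\Vac$ or in $\Cov$. Countably many unit balls cover $M$.
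\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
We use Losert's structure theorem \cite{Losert}. A compactly generated locally compact group of polynomial growth has a maximal compact normal subgroup, and the quotient embeds as a closed cocompact subgroup of $N\rtimes K$, where $N$ is a simply connected nilpotent Lie group and $K$ is a compact group of automorphisms of $N$. So $G$ acts properly and cocompactly by isometries on $N$, for a left-invariant metric which is $K$-invariant.

Write $M=G/H$, and let $H'\supset H$ be a maximal compact subgroup of $G$. Its image is conjugate into $K$, so it fixes a point of $N$, and by maximality it is the stabilizer of this point. The orbit map $G/H'\to N$ is a continuous quasi-isometry between contractible homogeneous manifolds. Such manifolds are uniformly contractible, so the map is a proper homotopy equivalence, and in particular it is onto. Thus $G/H'=N$.

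Choose an $H$-invariant complement to the tangent space of the fiber $H'/H$, and pull back the inner product of $N$ to it. Together with any $H$-invariant inner product on the fiber, this gives a $G$-invariant metric for which $M\to N$ is a Riemannian submersion with compact, mutually isometric fibers. Proposition~\ref{prop:opaque} applies to this map, since $N$ has $k=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:solvable}]
Part (1) is Proposition~\ref{prop:opaque} with $p$ the identity. In part (2), the opaque metric is given by Theorem~\ref{thm:main}(2). By Lemma~\ref{lem:quotients}, $G$ maps onto $G_0$. Choose a left-invariant metric for which this map is a Riemannian submersion onto \eqref{eq:metric}. It is transparent by Proposition~\ref{prop:example} and Lemmas~\ref{lem:lift} and \ref{lem:criterion}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dimension}]
In exponential growth, Theorem~\ref{thm:main} applies. Let $M$ be contractible and of polynomial growth, and let $G$ be the identity component of its isometry group. We recall the standard argument that $M$ is a solvable group. A Levi subgroup of $G$ is compact, by polynomial growth. It fixes a point, since the stabilizers in a contractible homogeneous space are maximal compact. So the radical of $G$ is transitive. Let $\fr$ be its Lie algebra, and let $\mathfrak h\subset\fr$ be the isotropy algebra of a point. If $X\in\mathfrak h\cap[\fr,\fr]$, then $\ad X$ is both semisimple and nilpotent. Then $X$ is central, so it acts trivially on $M$, and $X=0$. We can thus choose a complement of $\mathfrak h$ in $\fr$ that contains $[\fr,\fr]$. This complement is an ideal of $\fr$, and the corresponding simply connected group $S$ acts on $M$ with open orbits and discrete stabilizers. As $M$ is simply connected, $S$ acts simply transitively.

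If $\dim M\le8$, then $S$ cannot map onto the nine-dimensional group $G_0$. By Lemma~\ref{lem:quotients} it has $k\le2$, and $M$ is opaque by Theorem~\ref{thm:solvable}. For $d\ge9$, the product of \eqref{eq:metric} with $\R^{d-9}$ is bilipschitz to $\R^d$, and it is transparent by Proposition~\ref{prop:example} and Lemmas~\ref{lem:lift} and \ref{lem:criterion}.
\end{proof}

\end{document}
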